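\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\En}{\mathcal E}
\newcommand{\Lap}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{{\bf Repulsive embeddings and spectral bounds for graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kelner, Lee, Price, and Teng on the
higher Laplacian eigenvalues of planar, bounded-genus, and excluded-minor graphs.
The main step is a one-page reduction, valid in every connected graph, from the
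$k^{\rm th}$ eigenvalue to a problem about a single test function. It works by
placing the vertices in Euclidean space so as to minimize the Dirichlet energy
plus a repulsive potential.

For $n$-vertex graphs of maximum degree $d_{\max}$ with no $K_h$ minor, the proof
gives $\lambda_k = O(d_{\max} (h \log h)^2\, k/n)$, which matches the best known
bound. Apart from elementary facts, it relies only on the Lov\'asz local lemma.
\end{abstract}

\section{Introduction}

Spectral methods cut a graph into pieces using the eigenvectors at the bottom of
its Laplacian spectrum $0=\lambda_1 \leq \lambda_2 \leq \cdots \leq \lambda_n$.
Their guarantees depend on the corresponding eigenvalues being small, so one would
like to know which structural assumptions force this. Throughout, $n$ is the number
of vertices and $d_{\max}$ is the maximum degree.

\medskip
\noindent{\bf The second eigenvalue.}
Spielman and Teng \cite{ST} used circle packings to show that planar graphs have
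$\lambda_2 = O(d_{\max}/n)$. Biswal, Lee, and Rao \cite{BLR} extended this to graphs
excluding a fixed minor. In place of a packing, they took a shortest-path metric
derived from a multi-commodity flow, and mapped it to the line by means of the padded
partitions of Klein, Plotkin, and Rao \cite{KPR}.

\medskip
\noindent{\bf Higher eigenvalues.}
Kelner, Lee, Price, and Teng \cite[Theorem 5.1]{KLPT} then bounded the whole spectrum,
obtaining a discrete counterpart of Korevaar's theorem for surfaces \cite{Korevaar}.
They showed that $\lambda_k \leq C d_{\max} k/n$, where $C=O(1)$ for planar graphs,
$C = O(g \log^2 (g+1))$ for graphs of genus $g \geq 1$, and $C = O(h^6 \log h)$ for
$K_h$-minor-free graphs. Most of their work lies in passing from $k=2$ to general $k$.
This takes a metric that spreads out all sets of about $n/k$ vertices simultaneously,
a dual problem about ``subset flows,'' a crossing inequality for those flows, and a
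construction of $k$ separated bump functions from a padded partition.

The constants have since been improved in two ways. For bounded genus, Amini and
Cohen-Steiner \cite{ACS} transferred a Korevaar-type theorem from surfaces to graphs,
and Kolbe and Spalding-Jamieson \cite{KS} deduced from this the sharp bound
$O(d_{\max}(g+k)/n)$. For excluded minors, the paper \cite{KS} reaches
$C = O((h \log h)^2)$. That proof keeps the subset flows of \cite{KLPT}, bounds their
congestion using the local lemma and an expander decomposition, and relies on the
optimal padded partitions of Conroy and Filtser \cite{CF}.

\medskip
\noindent{\bf Our contribution.}
We give a short and self-contained proof of this last bound.

\begin{theorem}[Excluded minors]\label{thm:main}
If $G$ has no $K_h$ minor, where $h \geq 3$, then for all $1 \leq k \leq n$,
$$
\lambda_k \leq O\left(d_{\max}\, (h \log h)^2\, \frac{k}{n}\right).
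$$
\end{theorem}

The dependence on $h$ is good enough that the other two cases of the theorem of
\cite{KLPT} follow with no loss. (The sharper genus bound of \cite{KS} does not.)

\begin{corollary}[Planarity and bounded genus]\label{cor:genus}
Let $1 \leq k \leq n$. If $G$ is planar, then $\lambda_k = O(d_{\max} k/n)$. If $G$ has
genus $g \geq 1$, then $\lambda_k = O(d_{\max}\, g \log^2(g+1)\, k/n)$.
\end{corollary}

The proof is short because the passage from $k=2$ to general $k$ needs no information
about minors, flows, or partitions. It suffices to spread out one set at a time, using
one function for each set. To our knowledge, the following statement is new.

\begin{theorem}[Reduction to one test function]\label{thm:reduction}
Let $G=(V,E)$ be a connected graph and let $\Lambda > 0$. Suppose that for every
$S \subseteq V$ with $|S| \geq 2$, there is an $f : V \to \R$ such that
\begin{equation}\label{eq:hyp}
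\sum_{uv \in E} (f(u)-f(v))^2 \leq \Lambda
\qquad\textrm{and}\qquad
\frac{1}{|S|^2} \sum_{u,v \in S} (f(u)-f(v))^2 \geq 1.
\end{equation}
Then $\lambda_k \leq 2^{14} \Lambda k/n$ for all $1 \leq k \leq n/8$.
\end{theorem}

For $S=V$, the hypothesis says exactly that $\lambda_2 \leq 2\Lambda/n$. For other sets,
it is the same estimate with the uniform measure on $V$ replaced by the uniform measure
on $S$.

\subsection{Outline of the proof}

\noindent{\bf Repulsive embeddings.}
To prove Theorem \ref{thm:reduction} in Section \ref{sec:reduction}, we treat the edges
as springs, let all pairs of vertices repel each other, and take a configuration of least
energy in Euclidean space of unrestricted dimension. No large set $S$ can be crowded into
a small ball, since appending a small multiple of the function in \eqref{eq:hyp} as a new
coordinate would lower the energy. The matrix of repulsive potentials therefore has small
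row sums. It is also positive semidefinite, and its trace against the Laplacian bounds
$\lambda_k$. This argument replaces the subset flows, the crossing inequality, and the
bump functions.

\medskip
\noindent{\bf Spreading one set.}
To verify \eqref{eq:hyp}, we follow the plan of \cite{BLR}. Section \ref{sec:lengths}
finds edge lengths under which $S$ has large average distance. The ideas in that section
are known. The lengths come from a flow of least $\ell_2$-congestion, as in \cite{BLR}.
The congestion is bounded by the local lemma argument of Korhonen and Lokshtanov \cite{KL},
which was adapted to $\ell_2$-congestion in \cite{KS}.

\medskip
\noindent{\bf From lengths to a function.}
Section \ref{sec:line} maps the resulting metric to the line, losing a factor $O(\log h)$
in the average distance. This statement is also known: it follows from the theorem of
\cite{CF} by an argument of Rabinovich \cite{Rabinovich}. A reader who takes padded
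partitions as given, as do \cite{KLPT} and \cite{KS}, may skip the section. We give a direct
proof that avoids them, by adapting the separator argument of Alon, Seymour, and Thomas
\cite{AST}.

\subsection{Preliminaries}

Graphs are finite and simple. We write $A \lesssim B$ if $A \leq CB$ for a universal
constant $C$. A sum over $uv \in E$ counts each edge once, and a sum over $u,v \in S$ runs
over all ordered pairs, including those with $u=v$.

\subsubsection{Laplacian and energy}

The Laplacian of $G=(V,E)$ is $\Lap = \sum_{uv \in E} (e_u-e_v)(e_u-e_v)^\top$, where
$(e_v)$ is the standard basis of $\R^V$. Its eigenvalues lie in $[0,2d_{\max}]$ and do not
decrease when an edge is added. The {\em energy} of a map $F$ from $V$ to a Euclidean space is
$$
\En(F) = \sum_{uv \in E} \|F(u)-F(v)\|^2.
$$

\subsubsection{Minors, lengths, and the local lemma}

A nonempty set $C \subseteq V$ is {\em connected} if the induced subgraph $G[C]$ is, and two
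disjoint sets are {\em adjacent} if an edge joins them. Thus $G$ has a $K_h$ minor precisely
when it contains $h$ disjoint, connected, pairwise adjacent sets. We identify paths and
components with their vertex sets.

Edge lengths $\ell : E \to [0,\infty)$ on a connected graph define a shortest-path
pseudometric $\dist$. We put $B(x,R) = \{v : \dist(x,v) \leq R\}$ and
$A^+ = \bigcup_{x \in A} B(x,1)$. Every ball is connected.

\begin{fact}[Lov\'asz local lemma \cite{EL}]\label{fact:lll}
Consider finitely many events, each of probability at most $p$, and each mutually independent
of all but at most $D \geq 1$ of the others. If $4pD \leq 1$, then with positive probability
none of them occurs.
\end{fact}

\section{Eigenvalues and repulsive embeddings}\label{sec:reduction}

The end of the next proof uses two classical devices. One is Schoenberg's representation of
a kernel as a mixture of Gaussians \cite{Schoenberg}. The other is a trace form of the
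variational principle, in the spirit of Kr\"oger \cite{Kroger}.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Put $r = n/(8k) \geq 1$ and $t = 32\Lambda/r^2$. Among all maps $F$ from $V$ to Euclidean
spaces of any dimension, choose one that minimizes
$$
\Phi(F) = \En(F) + t \sum_{u,v \in V} q(u,v)^2,
\qquad\textrm{where}\quad
q(u,v) = \frac{1}{1+\|F(u)-F(v)\|^2}.
$$
A minimizer exists. Indeed, $\Phi$ depends only on pairwise distances, so it suffices to
consider maps into $\R^n$ that send a fixed vertex to the origin. On these maps $\Phi$ is
continuous, and its sublevel sets are bounded because $G$ is connected.

We vary $F$ in two ways. Given $f : V \to \R$, replace $F$ by $(F, \sqrt{\e} f)$, which adds
$\e (f(u)-f(v))^2$ to each squared distance. The right derivative of $\Phi$ at $\e=0$ is
non-negative, so
\begin{equation}\label{eq:stable}
\En(f) \geq 2t \sum_{u,v \in V} q(u,v)^3\, (f(u)-f(v))^2.
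\end{equation}
Next, replace $F$ by $\sqrt{1+\e}\, F$. This time the derivative vanishes, so
\begin{equation}\label{eq:dilate}
\En(F) = 2t \sum_{u,v \in V} q(u,v)^3\, \|F(u)-F(v)\|^2 \leq 2t \sum_{u,v \in V} q(u,v)^2.
\end{equation}

\medskip
\noindent{\bf Row sums.}
Fix $x \in V$, and list the vertices as $v_1=x, v_2, \ldots, v_n$ in non-decreasing order of
$\|F(x)-F(v_j)\|$. Let $j \geq 2$ and $S = \{v_1, \ldots, v_j\}$. By the triangle inequality,
$q(u,v) \geq q(x,v_j)/4$ for all $u,v \in S$. Applying \eqref{eq:stable} to the function that
\eqref{eq:hyp} provides for $S$ gives
$$
\Lambda \geq 2t \left(\frac{q(x,v_j)}{4}\right)^3 j^2 = \Lambda\, q(x,v_j)^3\, \frac{j^2}{r^2}.
$$
Hence $q(x,v_j) \leq \min\{1, (r/j)^{2/3}\}$. This holds for $j=1$ as well, since $r \geq 1$.
Therefore
\begin{equation}\label{eq:rows}
\sum_{v \in V} q(x,v)^2 \leq \int_0^\infty \min\left\{1, (r/s)^{4/3}\right\} ds = 4r.
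\end{equation}

\medskip
\noindent{\bf The trace.}
Let $M$ be the matrix with entries
$$
M_{uv} = q(u,v)^2 = \int_0^\infty \tau e^{-\tau}\, e^{-\tau \|F(u)-F(v)\|^2}\, d\tau.
$$
It is positive semidefinite, because
$e^{-\tau\|a-b\|^2} = \E\, e^{i\langle \xi,a\rangle} \overline{e^{i \langle \xi,b\rangle}}$
for a centered Gaussian vector $\xi$ with covariance $2\tau$ times the identity. Its diagonal
entries equal $1$, and its eigenvalues are at most $4r$ by \eqref{eq:rows}.

Let $\varphi_1, \ldots, \varphi_n$ be orthonormal eigenvectors of $\Lap$ for
$\lambda_1, \ldots, \lambda_n$. The numbers $m_j = \langle \varphi_j, M \varphi_j \rangle$ lie
in $[0,4r]$ and sum to $\tr M = n$, so
$$
\tr(\Lap M) = \sum_{j=1}^n \lambda_j m_j \geq \lambda_k (n - 4rk) = \frac{\lambda_k n}{2}.
$$
On the other hand, the inequality $1-(1+s)^{-2} \leq 2s$ for $s \geq 0$, followed by
\eqref{eq:dilate} and \eqref{eq:rows}, gives
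$$
\tr(\Lap M) = 2\sum_{uv \in E} (1-M_{uv}) \leq 4\,\En(F) \leq 32\, t r n = \frac{2^{10} \Lambda n}{r}.
$$
We conclude that $\lambda_k \leq 2^{11} \Lambda/r = 2^{14} \Lambda k/n$.
\end{proof}

\section{Congestion and spreading lengths}\label{sec:lengths}

In this section and the next, $G=(V,E)$ is a connected graph with no $K_h$ minor, and $h \geq 3$.

\begin{lemma}[Spreading one set]\label{lem:lengths}
Let $S \subseteq V$ with $|S| \geq 2$, and let $x,y$ be independent uniform points of $S$.
There are edge lengths $\ell$ such that
$$
\sum_{e \in E} \ell(e)^2 \leq 2 d_{\max}
\qquad\textrm{and}\qquad
\E\, \dist(x,y) \geq \frac{1}{16h}.
$$
\end{lemma}

\begin{proof}
A {\em routing} assigns to each ordered pair of points of $S$ a probability distribution on the
simple paths between them (the one-vertex path, if the points coincide). Given a routing, let $P$
be a path drawn for the random pair $(x,y)$, and put $\omega(v) = \Pr[v \in P]$. The vectors
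$\omega$ that arise in this way form a compact convex set. Fix a routing that minimizes
$p = \sum_v \omega(v)^2 > 0$. Then $\langle \omega, \omega' \rangle \geq p$ for the vector
$\omega'$ of any other routing.

Define $\ell(uv) = (\omega(u)+\omega(v))/\sqrt{p}$, so that $\sum_e \ell(e)^2 \leq 2d_{\max}$.
Let $\omega'$ come from routing each pair $(u,v)$ along an $\ell$-shortest path $Q_{uv}$, and write
$\omega(Q) = \sum_{w \in Q} \omega(w)$. For $u \neq v$, we have
$\omega(Q_{uu}) \leq \omega(Q_{uv}) \leq \sqrt{p}\; \dist(u,v)$. Since $|S| \geq 2$, the pairs
with $x=y$ contribute no more to $\E\, \omega(Q_{xy})$ than the other pairs do. Thus
$$
p \leq \langle \omega, \omega' \rangle = \E\, \omega(Q_{xy}) \leq 2 \sqrt{p}\; \E\, \dist(x,y).
$$
It now suffices to show that $p > 1/(60h^2)$. We assume otherwise and find a $K_h$ minor.

Let $H$ be the graph on $\{1,\ldots,h\}^2$ with {\em row edges} from $(i,j)$ to $(i,j+1)$ for
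$j<h$, and {\em cross edges} from $(i,j)$ to $(j,i)$ for $i<j$. Its degrees are at most $3$, so it
has at most $3h^2/2$ edges. Send the vertices of $H$ to independent uniform points of $S$. For each
edge $e$ of $H$, use an independent random seed to draw from our routing a path $P_e$ between the
images of its ends.

For each pair of vertex-disjoint edges $e,e'$ of $H$, call the event $P_e \cap P_{e'} \neq \emptyset$
{\em bad}. The two paths are independent copies of $P$, so this event has probability at most
$\sum_v \omega(v)^2 = p$. It is determined by the seeds of $e,e'$ and the images of their four ends.
At most $10$ edges of $H$ meet those ends, so the event is mutually independent of all but at most
$10 \cdot 3h^2/2 = 15h^2$ other bad events. By Fact \ref{fact:lll}, some outcome has no bad event.

In this outcome, let $A_i$ be the union of the paths $P_e$ over the row edges $e$ of row $i$. The
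sets $A_1, \ldots, A_h$ are connected and disjoint. The paths of the cross edges are also pairwise
disjoint, since these edges form a matching. The path of the cross edge from $(i,j)$ to $(j,i)$ meets
$A_i$ and $A_j$ and avoids the other $h-2$ sets. It therefore contains a subpath from $A_i$ to $A_j$
whose interior avoids all $h$ sets. Adding this interior to $A_i$, for each $i<j$, produces a $K_h$
minor.
\end{proof}

\section{Lipschitz functions and excluded minors}\label{sec:line}

We now fix arbitrary non-negative edge lengths on $G$.

\begin{theorem}[Mapping to the line]\label{thm:line}
Let $\mu$ be a probability measure on $V$, and let $x,y$ be independent samples from $\mu$. There is
a nonempty set $A \subseteq V$ such that $f = \dist(\cdot,A)$ satisfies
$$
\E\, |f(x)-f(y)| \gtrsim \frac{\E\, \dist(x,y)}{\log h}.
$$
\end{theorem}

If all such functions are nearly constant, then any two large sets are close to each other. We show
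that some small ball must then have measure $\Omega(h^{-3})$, and that $O(\log h)$ doubling steps
enlarge it to a ball of constant measure.

\subsection{Finding a heavy ball}

As in \cite{AST}, we surround a large component by the branch sets of a clique minor, and shrink the
component by enlarging a branch set or adding a new one. The same two moves underlie the recent
separator theorems of \cite{Le,CLS,Lin}. Here the cost of a branch set is the measure of the points
of the component that lie near it.

\begin{lemma}[Heavy ball]\label{lem:heavy}
Let $\nu$ be a probability measure on $V$ such that any two sets of measure at least $1/8$ are at
distance at most $1$. Then $\nu(B(z,2)) \geq 1/(256h^3)$ for some $z \in V$.
\end{lemma}

\begin{proof}
Call $W \subseteq V$ a {\em cluster} if any two of its points are linked by a sequence in $W$ whose
consecutive terms are at distance at most $1$. Say that $W$ is {\em deep in} $Q$ if $W^+ \subseteq Q$.
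We need two observations.
\begin{enumerate}
\item[(a)] Every set $Y$ with $\nu(Y) \geq 3/4$ contains a cluster of measure greater than $1/2$.
Otherwise, some union of maximal clusters of $Y$ would have measure in $[1/8,5/8]$. It would be at
distance greater than $1$ from the rest of $Y$, contrary to the hypothesis.
\item[(b)] A cluster that is deep in $Q$ lies in one component of $G[Q]$, because balls are connected.
\end{enumerate}

Put $\eta = 1/(16h)$. An {\em enclosure} consists of disjoint, connected, pairwise adjacent sets
$C_1, \ldots, C_m$ and a component $U$ of $G - \bigcup_i C_i$, such that $\nu(U) > 1/2$ and
\begin{equation}\label{eq:cost}
\nu\left(\{x \in U : \rho_i(x) \leq 1\}\right) \leq \eta \qquad \textrm{for each } i,
\end{equation}
where $\rho_i(x)$ is the distance from $x$ to $C_i$ in the subgraph $G[U \cup C_i]$. If $U$ shrinks
while $C_i$ stays fixed, then $\rho_i$ can only grow, so \eqref{eq:cost} persists for that $i$.

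Taking $m=0$ and $U=V$ gives an enclosure. Choose one with $|U|$ minimum, and discard every $C_i$ that
is not adjacent to $U$. The result is still an enclosure, each $\rho_i$ is finite on $U$, and $m<h$
because $G$ has no $K_h$ minor. Let
$$
I = \{x \in U : \rho_i(x) > 1 \textrm{ for all } i\}.
$$
When a path first leaves $U$, it enters some $C_i$. Hence $I$ is deep in $U$. We also have
$\nu(I) \geq \nu(U) - 1/16 > 1/8$, so the hypothesis forces $\nu(V \setminus U) < 1/8$. It follows that
$\nu(I) > 13/16$.

\medskip
\noindent{\bf Step I (Enlarging a branch set).}
Let $a_i = \min_{x \in U} \rho_i(x)$. By averaging, there is a
$t_i \in \{a_i, a_i+1, \ldots, a_i+16h-1\}$ for which the layer
$$
Z_i = \{x \in U : t_i < \rho_i(x) \leq t_i+1\}
$$
has measure at most $\eta$. By (a), there is a cluster $W \subseteq I \setminus \bigcup_i Z_i$ with
$\nu(W) > 1/2$. We claim that $\rho_i \leq t_i$ on $W$, for every $i$.

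Suppose that this fails for some $i$. If $x \in W$ and $y \in B(x,1)$, then a shortest path from $x$
to $y$ stays in $U$, so $|\rho_i(x)-\rho_i(y)| \leq 1$. Since $W$ is a cluster that avoids $Z_i$, we
must have $\rho_i > t_i+1$ on all of $W$. Thus $W$ is deep in $Q = \{x \in U : \rho_i(x) > t_i\}$, and
by (b) it lies in a component $U'$ of $G[Q]$.

Replace $U$ by $U'$, and $C_i$ by $C_i \cup (U \setminus Q)$. The latter set is connected, being the
$t_i$-neighborhood of $C_i$ in $G[U \cup C_i]$. After the replacement, the set measured in
\eqref{eq:cost} for the index $i$ is contained in $Z_i$, so we again have an enclosure. Since
$t_i \geq a_i$, we have $Q \neq U$ and hence $|U'| < |U|$. This contradiction proves the claim.

\medskip
\noindent{\bf Step II (Adding a branch set).}
Fix $w \in W$. For each $i$, follow a shortest path from $w$ to $C_i$ in $G[U \cup C_i]$, stopping just
before it enters $C_i$. The resulting path $P_i \subseteq U$ has length at most $t_i - a_i < 16h$. The
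set $T = \{w\} \cup \bigcup_i P_i$ is connected and adjacent to every $C_i$.

Suppose that $\nu(T^+) \leq \eta$. Then $I \setminus T^+$ has measure at least $3/4$ and is deep in
$U \setminus T$. By (a) and (b), some component $U'$ of $G[U \setminus T]$ has measure greater than
$1/2$. Now $C_1, \ldots, C_m, T$ and $U'$ form an enclosure, contradicting the minimality of $|U|$.

Therefore $\nu(T^+) > \eta$. Each $P_i$ can be split into at most $16h$ sets of diameter at most $1$,
so $T^+$ is covered by at most $1+16hm \leq 16h^2$ balls of radius $2$. One of them has measure at
least $\eta/(16h^2) = 1/(256h^3)$.
\end{proof}

\subsection{Growing the ball}

What remains is a region-growing argument of the kind used by Leighton and Rao \cite{LR}.

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $\sigma$ be the maximum of $\E\,|\dist(x,A)-\dist(y,A)|$ over all nonempty $A \subseteq V$. If
$\sigma=0$, then taking $A$ to be a point in the support of $\mu$ shows that $\E\,\dist(x,y)=0$.
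Otherwise, rescale the lengths so that $\sigma = 1/200$. We must show that
$\E\,\dist(x,y) \lesssim \log h$.

Two sets $A,A'$ at distance greater than $1$ satisfy $2\mu(A)\mu(A') \leq \sigma$. Consequently,
\begin{equation}\label{eq:close}
\textrm{any two sets of $\mu$-measure at least $1/16$ are at distance at most $1$.}
\end{equation}
Let $A$ be maximal under inclusion among the sets with $\mu(A) \leq 1/4$ and $\mu(A^+) \leq 2\mu(A)$;
the empty set is one such set. Put $X = V \setminus A^+$. Then $\mu(X) \geq 1/2$, so $\mu(A) < 1/16$
by \eqref{eq:close}. If $Y \subseteq X$ and $0 < \mu(Y) \leq 1/8$, then $\mu(A \cup Y) \leq 1/4$, and
the maximality of $A$ gives
\begin{equation}\label{eq:double}
\mu(Y^+ \cap X) = \mu\left((A \cup Y)^+\right) - \mu(A^+) > 2\mu(A \cup Y) - 2\mu(A) = 2\mu(Y).
\end{equation}

By \eqref{eq:close}, Lemma \ref{lem:heavy} applies to $\mu$ conditioned on $X$. It provides a vertex
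$z$ with $\mu(B(z,2) \cap X) \geq 1/(512h^3)$. By \eqref{eq:double}, the measure of $B(z,j) \cap X$ at
least doubles from each integer $j \geq 2$ to the next, until it exceeds $1/8$. Hence
$\mu(B(z,R)) > 1/8$ for some $R \lesssim \log h$. Restricting to the event $y \in B(z,R)$, we find that
$$
\sigma \geq \E\,|\dist(x,z)-\dist(y,z)| \geq \frac18 \left(\E\,\dist(x,z) - R\right).
$$
Thus $\E\,\dist(x,y) \leq 2\,\E\,\dist(x,z) \leq 2R + 16\sigma \lesssim \log h$.
\end{proof}

\section{Eigenvalues of graphs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ has no edges or $k > n/8$, the bound follows from $\lambda_k \leq 2d_{\max}$. In the remaining
case we may assume that $G$ is connected. To arrange this, choose one vertex in each component and join
the chosen vertices by a path. This at most triples $d_{\max}$ and does not decrease $\lambda_k$. It
creates no $K_h$ minor, because the new edges are bridges and $K_h$ is $2$-connected.

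Let $S \subseteq V$ with $|S| \geq 2$. Take the lengths $\ell$ from Lemma \ref{lem:lengths}, and the
function $f$ from Theorem \ref{thm:line} with $\mu$ uniform on $S$. Since $|f(u)-f(v)| \leq \ell(uv)$ on
every edge, we have $\En(f) \leq 2d_{\max}$. By the Cauchy--Schwarz inequality,
$$
\frac{1}{|S|^2} \sum_{u,v \in S} (f(u)-f(v))^2 \geq \left(\E\,|f(x)-f(y)|\right)^2
\gtrsim \frac{1}{(h \log h)^2}.
$$
A multiple of $f$ therefore satisfies \eqref{eq:hyp} with a value $\Lambda \lesssim d_{\max} (h \log h)^2$
that does not depend on $S$. Now apply Theorem \ref{thm:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
If $G$ embeds in a surface of genus $g \geq 0$, then so does each of its minors. If $K_h$ is one of them
and $h \geq 3$, Euler's formula gives $\binom{h}{2} \leq 3h-6+6g$, that is, $(h-3)(h-4) \leq 12g$. So
Theorem \ref{thm:main} applies with $h = 5 + \lceil \sqrt{12g}\, \rceil$.
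\end{proof}

Finally, if a minor-closed family omits some graph on at most $h$ vertices, then none of its members has
a $K_h$ minor. Theorem \ref{thm:main} thus also gives the bound of \cite[Theorem 1.2]{KLPT} for every
proper minor-closed family.

\end{document}
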